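\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Singular points on theta divisors of abelian fivefolds]{Isolated singular points on theta divisors of abelian fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14K25, 32S55; Secondary 14J17}
\keywords{theta divisor, vanishing thetanull, Milnor lattice, cubic surface, cubic threefold}

\begin{abstract}
Let $\Theta$ be a symmetric theta divisor on a principally polarized complex abelian variety $A$ of dimension $5$. We classify the configurations of isolated singular points of $\Theta$ outside $A[2]$. Up to the involution $-1$ and stable equivalence, they are exactly the configurations of singular points on normal cubic surfaces. In particular there are at most $8$ such points, and this bound is sharp.

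We also show that $\Theta$ has at most $44$ isolated singular points in all.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g$, and let $\Theta$ be a theta divisor invariant under $\sigma=-1$. A singular point of $\Theta$ either lies in $A[2]$ or belongs to a pair $\pm p$. The general theta divisor is smooth \cite{AM}. For $g\ge4$ the singular ones form two irreducible families, whose general members have one node in $A[2]$ and one pair of nodes, respectively \cite{D2}. One would like to know which isolated singularities occur, and how many.

For $g=4$ the largest number of isolated vanishing thetanulls on a non-hyperelliptic indecomposable variety is $10$ (\cite{V}, \cite{D1}). For $g=5$, Farkas, Grushevsky, Salvati Manni and Verra \cite{FGSV} showed that double points other than nodes occur outside $A[2]$. To our knowledge, neither the possible types nor the maximal number of these points has been determined. We determine both.

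The \emph{suspension} of a surface singularity $g(y_1,y_2,y_3)=0$ is the fourfold singularity $g(y_1,y_2,y_3)+uv=0$. We give it the same name as the surface singularity.

\begin{theorem}\label{main}
Let $g=5$.
\begin{enumerate}
\item The isolated singular points of $\Theta$ outside $A[2]$, taken one from each pair $\pm p$, are the suspensions of the singular points of a normal cubic surface.
\item Conversely, let $Y$ be a normal cubic surface. Then there is a theta divisor with no singular point in $A[2]$ whose singular locus consists of one pair $\pm p$ for each singular point $y$ of $Y$, with $(\Theta,p)$ isomorphic to the suspension of $(Y,y)$.
\end{enumerate}
\end{theorem}

In (1), $\Theta$ may have non-isolated singularities elsewhere. The $21$ possible non-empty configurations are listed in Theorem \ref{cubic}.

\begin{corollary}\label{eight}
For $g=5$, the maximum number of isolated singular points of $\Theta$ outside $A[2]$ is $8$. If there are $8$, they are all nodes.
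\end{corollary}

For points of $A[2]$ we obtain restrictions, but not a classification.

\begin{theorem}\label{second}
Let $g=5$.
\begin{enumerate}
\item The isolated singular points of $\Theta$ form at most $40$ orbits under $\sigma$, and there are at most $44$ of them.
\item An isolated singular point of even multiplicity in $A[2]$ is a double point whose tangent cone has rank at least $3$. If the rank is at least $4$, its type is $A_{2k+1}$ with $k\le5$.
\end{enumerate}
\end{theorem}

The classical bound from the degree of the Gauss map is $5!/2=60$. We do not know whether $44$ is attained, so the maximum of the total number remains open.

The link between abelian fivefolds and cubic surfaces comes from the Prym map. Donagi and Smith \cite{DS} found hyperplane sections of a cubic threefold by blowing up the locus of intermediate Jacobians, and Donagi \cite{Do} showed that the Prym map has Galois group $W(E_6)$. The primal cohomology of a smooth $\Theta$ splits into pieces of ranks $6$ and $72$, studied by Izadi and Wang \cite{IW}. Conder, Dewey and Izadi \cite{CDI} found the lattice $E_6$ in the first piece. We give direct proofs of the facts about this splitting that we need. Bounding singularities by the inertia indices of a smoothing is a classical method for projective hypersurfaces; see e.g.\ \cite{IN}.

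Here is an outline of the proof. The invariant primal homology of a smooth theta divisor carries a positive definite lattice $\Lambda$ of rank $6$. The map $1+\sigma$ sends the Milnor lattices of the points outside $A[2]$ into $\Lambda$, preserving the intersection form. In the other direction, we deform the triple point of the theta divisor of a cubic threefold $F=0$. After rescaling, the nearby theta divisors converge to the hypersurfaces $F(z)=\ell(z)$ with $\ell$ linear. The singular points of such a hypersurface are those of the cubic surface $F=\ell=0$, each occurring twice. This gives the examples. It also shows that the roots of $\Lambda$ form a system of type $E_6$, which excludes all other configurations.

In \S2 we recall facts on Milnor lattices and cubic surfaces. In \S3 we compute the signatures, and in \S4 we construct the lattice embedding. In \S5 we construct the examples and prove Theorem \ref{main}. Theorem \ref{second} is proved in \S6.

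All varieties are complex, and from now on $g=5$.

\section{Milnor lattices and cubic surfaces}

The Milnor lattice of an isolated hypersurface singularity in $\mathbb C^5$ is the group $H_4$ of its Milnor fibre, with the intersection form. This form is symmetric, and a vanishing cycle has square $+2$. Accordingly, our root lattices are positive definite.

\begin{theorem}[see \cite{AGV}, Part I]\label{semidef}
The Milnor lattice of an isolated hypersurface singularity in $\mathbb C^5$ is positive semidefinite exactly in the following cases.
\begin{enumerate}
\item The singularity is of type $A_n$, $D_n$ or $E_n$. The lattice is then the root lattice of that type.
\item The singularity is of type $\tilde E_n$ with $n=6,7,8$. The lattice modulo its radical is then $E_n$.
\end{enumerate}
\end{theorem}

A surface singularity of type $\tilde E_6$ is the cone over a smooth plane cubic.

\begin{theorem}[\cite{BW}]\label{cubic}
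A singular normal cubic surface is either the cone over a smooth plane cubic, or has rational double points forming one of the configurations
\[
\begin{array}{lllll}
A_1,&2A_1,&3A_1,&4A_1,&A_2,\\
A_2\oplus A_1,&A_2\oplus2A_1,&2A_2,&2A_2\oplus A_1,&3A_2,\\
A_3,&A_3\oplus A_1,&A_3\oplus2A_1,&A_4,&A_4\oplus A_1,\\
A_5,&A_5\oplus A_1,&D_4,&D_5,&E_6.
\end{array}
\]
Each of them occurs. They are exactly the types of the non-zero sublattices of $E_6$ generated by roots.
\end{theorem}

\begin{theorem}[\cite{dPW}]\label{versal}
Let $Y$ be a normal cubic surface. The natural map from the space of cubic forms to the direct sum of the Tjurina algebras of the singular points of $Y$ is surjective.
\end{theorem}

\section{The signature of a smooth theta divisor}

Any two symmetric theta divisors on $A$ differ by a translation in $A[2]$, which commutes with $\sigma$. The period matrices for which $\Theta$ is smooth form the complement of a proper analytic subset of the Siegel space \cite{AM}. This complement is connected and dense. Hence all triples $(A,\Theta,\sigma)$ with $\Theta$ smooth are diffeomorphic.

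In this section $\Theta$ is smooth. Let $K$ be the kernel of $H_4(\Theta,\mathbb Z)\to H_4(A,\mathbb Z)$, taken modulo torsion, and let $K^{\pm}$ be the eigenspaces of $\sigma$ on $K\otimes\mathbb Q$. The Lefschetz theorems and Poincar\'e duality give an orthogonal decomposition
\begin{equation}\label{dec}
H^4(\Theta,\mathbb Q)=H^4(A,\mathbb Q)\oplus K^+\oplus K^- .
\end{equation}
Let $\theta\in H^2(A,\mathbb Z)$ be the class of $\Theta$, so that $\theta^5=120$.

\begin{lemma}\label{ambient}
The form $(a,b)\mapsto\int_Aab\,\theta$ on $H^4(A,\mathbb Q)$ has signature $2$.
\end{lemma}

\begin{proof}
Choose a basis $x_1,y_1,\dots,x_5,y_5$ of $H^1(A,\mathbb Z)$ with $\theta=\sum e_i$, where $e_i=x_iy_i$. To a monomial attach the set $S$ of those factors $x_i$ or $y_i$ whose partner does not occur in it. The monomial pairs non-trivially only with monomials whose set is obtained from $S$ by exchanging the letters $x$ and $y$. So the monomials with $S\ne\emptyset$ span an orthogonal summand of signature $0$.

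The other monomials are the ten products $e_ie_j$. Two of them have pairing $1$ if their index sets are disjoint, and $0$ otherwise. This is the adjacency matrix of the Petersen graph. Its eigenvalues are $3,1,-2$, with multiplicities $1,5,4$.
\end{proof}

\begin{proposition}\label{sign}
The space $K^+$ is positive definite of dimension $6$. The space $K^-$ has inertia indices $(40,32)$.
\end{proposition}

\begin{proof}
Since $c(T_\Theta)=(1+\theta)^{-1}$, the Euler number of $\Theta$ is $120$. The Betti numbers $b_0,\dots,b_3$ are $1,10,45,120$. Hence $b_4=288$, and $K$ has rank $288-210=78$.

The fixed points of $\sigma$ on $\Theta$ are the $496$ points of $A[2]$ at which $\Theta$ has odd multiplicity. The involution acts on $H^i(A)$ by $(-1)^i$. So the Lefschetz fixed point formula reads
\[
496=2(1+10+45+120)+210+\dim K^+-\dim K^- .
\]
Thus $\dim K^+=6$ and $\dim K^-=72$.

By Hirzebruch's theorem, the signature of $\Theta$ is
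\[
\int_A\tanh\theta=\tfrac{2}{15}\cdot120=16 .
\]
An involution with isolated fixed points has equivariant signature $0$ \cite[\S6]{AS}. Therefore both eigenspaces of $\sigma$ on $H^4(\Theta,\mathbb Q)$ have signature $8$. By \eqref{dec} and Lemma \ref{ambient}, $K^+$ has signature $6$ and $K^-$ has signature $8$.
\end{proof}

\begin{definition}
Let $\Lambda$ be the group $(1+\sigma)K$ with the form $\langle a,b\rangle=\frac12\,a\cdot b$.
\end{definition}

For $x,y\in K$ we have
\begin{equation}\label{form}
\langle x+\sigma x,\ y+\sigma y\rangle=x\cdot y+x\cdot\sigma y .
\end{equation}
So $\Lambda$ is an integral positive definite lattice of rank $6$. Up to isometry it does not depend on the smooth theta divisor.

\section{Embedding of the Milnor lattices}

Now let $\Theta$ be arbitrary, and let $p_1,\dots,p_r$ represent the $\sigma$-orbits of its isolated singular points. Choose Milnor balls $B_i$ around the $p_i$ so that the sets $B_i\cup\sigma B_i$ are pairwise disjoint. We require $\sigma B_i=B_i$ if $p_i\in A[2]$, and $\sigma B_i\cap B_i=\emptyset$ otherwise.

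Let $f_i$ be a local equation of $\Theta$ at $p_i$. If $p_i\in A[2]$, we take for $f_i$ a theta function with characteristic, which is even or odd. An \emph{admissible perturbation} of $f_i$ is a holomorphic function sufficiently close to $f_i$ on a fixed neighbourhood of $\overline{B_i}$. If $p_i\in A[2]$, it must also have the same parity as $f_i$.

\begin{lemma}\label{embed}
For each $i$ let $g_i$ be an admissible perturbation of $f_i$. Then a smooth theta divisor contains pairwise disjoint copies of the Milnor fibres of all singular points of the hypersurfaces $\{g_i=0\}\subset B_i$ and of their images under $\sigma$. These copies are compatible with $\sigma$ and with the orientations, and their $4$-cycles have classes in $K$.
\end{lemma}

\begin{proof}
Let $U_i$ be a small convex neighbourhood of $f_i$ among the admissible perturbations, containing $g_i$. For $g\in U_i$, the zero set of $g$ is smooth along $\partial B_i$ and transverse to it.

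Let $U_i^\circ$ consist of those $g$ whose zero set in $B_i$ is smooth. A general small change of the period matrix gives a smooth theta divisor $\Theta'$ whose local equations lie in the sets $U_i^\circ$. On a complex line through a point of $U_i^\circ$, the complement of $U_i^\circ$ in $U_i$ is a proper analytic subset of a convex domain, hence discrete. So $U_i^\circ$ is connected and dense in $U_i$. By Ehresmann's theorem, the zero sets of its members are all diffeomorphic to $\Theta'\cap B_i$, and equivariantly so if $p_i\in A[2]$.

A member of $U_i^\circ$ very close to $g_i$ has a zero set containing the required Milnor fibres. If $g_i$ is even, we may take this member to be $g_i-c$ for a small constant $c$. Finally, a $4$-cycle contained in a ball is zero in the homology of the abelian variety.
\end{proof}

\begin{proposition}\label{iso}
In the situation of Lemma \ref{embed}, take one point from each pair of singular points exchanged by $\sigma$, and let $R$ be the orthogonal direct sum of their Milnor lattices. Then there is a homomorphism $R\to\Lambda$ preserving the bilinear forms.
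\end{proposition}

\begin{proof}
Compose $R\to K$ with $1+\sigma$. The chosen Milnor fibres are pairwise disjoint and disjoint from all their images under $\sigma$. So the last term of \eqref{form} vanishes.
\end{proof}

\section{Cubic threefolds}

Let $F$ be a cubic form in $z_0,\dots,z_4$ defining a smooth threefold, and let $\ell\ne0$ be a linear form. The cubic surface $Y=\{F=\ell=0\}$ is normal, because the Gauss map of the threefold is finite.

\begin{lemma}\label{model}
The affine hypersurface $W=\{F(z)=\ell(z)\}\subset\mathbb C^5$ has one pair $\pm w$ of singular points, with $w\neq0$, for each singular point $y$ of $Y$. It has no other singular points. The germ $(W,w)$ is the suspension of $(Y,y)$. Varying $F$ gives a simultaneous versal deformation of these germs, taken one from each pair.
\end{lemma}

\begin{proof}
We may assume that $\ell=z_0$ and $F=G(z_1,\dots,z_4)+z_0Q(z)$. At a singular point $w$ we have $dF=\ell$, so $w\ne0$. Euler's relation gives $3F(w)=\ell(w)$, and hence $F(w)=\ell(w)=0$. So the singular points are defined by
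\[
z_0=0,\qquad dG=0,\qquad Q=1 .
\]
Since the threefold is smooth, $Q$ does not vanish at any singular point of $Y$. Each such point therefore gives exactly two solutions $\pm w$.

Near $w$ we may assume that $z_4\neq0$. Put
\[
y_i=z_i/z_4\quad(i=1,2,3),\qquad u=z_0/z_4^3,\qquad v=Q-1 .
\]
These are local coordinates at $w$, because the radial derivative of $Q$ at $w$ is $2$. In these coordinates
\[
(F-\ell)/z_4^3=G(y_1,y_2,y_3,1)+uv .
\]
This identifies the germ. It also identifies its Tjurina algebra with that of $(Y,y)$, compatibly with variations of $G$. The last assertion now follows from Theorem \ref{versal}.
\end{proof}

\begin{lemma}\label{rescale}
Let $f(C,\lambda,z)$ be holomorphic near $(F,0,0)$, where $C$ is a cubic form and $\lambda$ is a linear form. Assume that $f$ is odd in $z$, that its linear part is $\lambda$, and that its cubic part is $C$ when $\lambda=0$.

Then there is a ball $B$ around $z=0$ with the following property. For some $(C,\lambda)$ arbitrarily close to $(F,0)$, the hypersurface $\{f(C,\lambda,\cdot)=0\}\cap B$ has the same singularities as $W$, and is smooth at $0$.
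\end{lemma}

\begin{proof}
The form $F$ has an isolated critical point. So there are a ball $B$ and a constant $c>0$ such that
\begin{equation}\label{grad}
|d_zf|\ge c|z|^2-|\lambda|\qquad(z\in B)
\end{equation}
for all $(C,\lambda)$ near $(F,0)$. Put
\[
h(C,\varepsilon,z)=\varepsilon^{-3}f(C,-\varepsilon^2\ell,\varepsilon z).
\]
This function extends holomorphically to $\varepsilon=0$, and $h(C,0,z)=C(z)-\ell(z)$. By \eqref{grad}, the critical points of $h(C,\varepsilon,\cdot)$ in $\varepsilon^{-1}B$ lie in the fixed ball $c|z|^2\le|\ell|$. Hence, for $(C,\varepsilon)$ near $(F,0)$, all singular points of $\{h=0\}$ in $\varepsilon^{-1}B$ are close to singular points of $W$.

Choose singular points $w_1,\dots,w_s$ of $W$, one from each pair. The family $\{h=0\}$ induces a holomorphic map $\phi(C,\varepsilon)$ to the product of the bases of the semi-universal deformations of the germs $(W,w_j)$. By Lemma \ref{model}, $\phi(\cdot,0)$ is a submersion at $F$. The implicit function theorem gives a holomorphic curve $C(\varepsilon)$ with $C(0)=F$ and $\phi(C(\varepsilon),\varepsilon)=0$.

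For small $\varepsilon$, the corresponding hypersurface has exactly one singular point near $w_j$, and it is isomorphic to $(W,w_j)$. Since $h$ is odd, the same holds near $-w_j$. Take $(C,\lambda)=(C(\varepsilon),-\varepsilon^2\ell)$ with $\varepsilon\ne0$.
\end{proof}

Let $V\subset\mathbb P^4$ be a smooth cubic threefold. Residues identify $H^{2,1}(V)$ with the space of linear forms. Hence they identify the tangent space of the intermediate Jacobian $JV$ with $\mathbb C^5$, holomorphically in the equation of $V$.

\begin{theorem}[\cite{B}]\label{triple}
The principally polarized fivefold $JV$ has a symmetric theta divisor whose only singular point is $0$. This is a triple point, and its projectivized tangent cone is $V$.
\end{theorem}

\begin{proposition}\label{exist}
Assertion $(2)$ of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $Y=\{G=0\}\subset\mathbb P^3$, and put $F=G+z_0Q$ with $Q$ a general quadric. By Bertini's theorem the threefold $F=0$ is smooth outside $Y$. It is smooth along $Y$ because $Q$ does not vanish at the finitely many singular points of $Y$. Put $\ell=z_0$.

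For $C$ near $F$, let $\tau(C)$ be a period matrix of the threefold $C=0$, chosen holomorphically in $C$. The divisor of Theorem \ref{triple} is given by $\vartheta(\tau(C),z)=0$, where $\vartheta$ is the theta function with a fixed odd characteristic. The linear part of $\vartheta(\tau(C),\cdot)$ vanishes. After a linear change of $z$ depending holomorphically on $C$, its cubic part is $C$.

By the heat equation, $\partial\vartheta/\partial\tau_{jk}$ is a non-zero constant multiple of $\partial^2\vartheta/\partial z_j\partial z_k$ in the standard coordinates. So the differential of the map $\tau\mapsto d_z\vartheta(\tau,0)$ at $\tau(F)$ has image spanned by the second derivatives of $F$. These span all linear forms, since $F=0$ is not a cone. The map is therefore a submersion. It follows that $\tau(C)$ extends to a holomorphic family $\tau(C,\lambda)$ such that $\vartheta(\tau(C,\lambda),\cdot)$ has linear part $\lambda$.

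Apply Lemma \ref{rescale} to $f=\vartheta(\tau(C,\lambda),z)$, with $B$ so small that $0$ is its only point of order at most two. Outside $B$ the theta divisor remains smooth, by Theorem \ref{triple}.
\end{proof}

\begin{example}
Cayley's cubic surface has four nodes, so it gives a theta divisor with exactly $8$ nodes, none of them in $A[2]$. A cubic cone gives a theta divisor with two points of type $\tilde E_6$. These are isolated double points whose tangent cones have rank $2$.
\end{example}

\begin{lemma}\label{roots}
The vectors of square $2$ in $\Lambda$ form a root system of type $E_6$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is integral and positive definite of rank $6$, these vectors form a simply laced root system of rank at most $6$. By Proposition \ref{exist}, some theta divisor has a pair of points of type $E_6$. By Proposition \ref{iso}, the root system contains $E_6$. It is therefore irreducible of rank $6$ with at least $72$ roots, which excludes $A_6$ and $D_6$.
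\end{proof}

\begin{proposition}\label{necessary}
Assertion $(1)$ of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Apply Proposition \ref{iso} with $g_i=f_i$. Since $\Lambda$ is positive definite, $R$ is positive semidefinite, and its quotient by the radical embeds in $\Lambda$. By Theorem \ref{semidef}, each of the points is of type $A_n$, $D_n$, $E_n$ or $\tilde E_n$.

Suppose that one of them is of type $\tilde E_n$. Since $\Lambda$ has rank $6$, we have $n=6$ and there is no other pair. This is the configuration of a cubic cone.

Otherwise $R$ is a root lattice, and it embeds in $E_6$ by Lemma \ref{roots}. By Theorem \ref{cubic}, it is the configuration of a normal cubic surface.
\end{proof}

Propositions \ref{exist} and \ref{necessary} prove Theorem \ref{main}. In Theorem \ref{cubic}, the only configuration with more than three points is $4A_1$. This gives Corollary \ref{eight}.

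\section{Points of order two}

We keep the notation of \S4.

\begin{proof}[Proof of Theorem \ref{second}(1)]
To each orbit we attach a class of positive square in $K^-$, using Lemma \ref{embed}.

\medskip
Case 1: $p_i\notin A[2]$. Let $\delta$ be a vanishing cycle at $p_i$. Then $\delta-\sigma\delta$ has square $4$.

\medskip
Case 2: $p_i\in A[2]$ and $f_i$ is even. Adding a small general quadratic form to $f_i$ makes $p_i$ a node. On its vanishing sphere $S^4$, the involution $\sigma$ is the antipodal map, which has degree $-1$. So the vanishing cycle lies in $K^-$, and it has square $2$.

\medskip
Case 3: $p_i\in A[2]$ and $f_i$ is odd. After adding a small general cubic form, we may assume that the cubic part $F$ of $f_i$ defines a smooth threefold. Apply Lemma \ref{rescale} to $f_i+(C-F)+\lambda$, with $\ell=0$ a tangent hyperplane of this threefold. We get an admissible perturbation with a pair of singular points exchanged by $\sigma$, and we proceed as in Case 1.

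\medskip
The $r$ classes have disjoint supports, so they span a positive definite subspace of $K^-$ of dimension $r$. Proposition \ref{sign} gives $r\le40$. By Corollary \ref{eight}, at most four orbits have two elements. Hence there are at most $44$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(2)]
Let $f$ be the even local equation. Suppose that its quadratic part has rank at most $2$, so that in suitable linear coordinates it involves only $z_0,z_1$. Put
\[
f_0=z_0^2+z_1^2+z_2^4+z_3^4+z_4^4 ,
\]
and give the variables the weights $\frac12,\frac12,\frac14,\frac14,\frac14$. As $f$ is even, all its monomials have weight at least $1$. For small general $t$, the function $f+tf_0$ is therefore semi-quasihomogeneous. It can be joined to $f_0$ through even semi-quasihomogeneous functions with the same weights. So its Milnor fibre at the origin is equivariantly diffeomorphic to that of $f_0$.

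The complex homology $H_4$ of the Milnor fibre of $f_0$ is a sum of lines indexed by $(a,b,c)\in\{1,2,3\}^3$ (see \cite{AGV}). On such a line, $\sigma$ acts by $(-1)^{a+b+c}$ and the monodromy acts by $i^{a+b+c}$. The radical of the intersection form is the fixed part of the monodromy. Hence the rank of the form on the $\sigma$-invariant part is the number of triples with $a+b+c=6$, which is $7$. By Lemma \ref{embed}, the invariant part maps to $K^+$, preserving the form. This contradicts $\dim K^+=6$. So the quadratic part of $f$ has rank at least $3$.

If the rank is at least $4$, the equivariant splitting lemma puts $f$ in the form
\[
z_0^{2k+2}+z_1^2+\dots+z_4^2 ,
\]
with $\sigma$ acting by $-1$. For $k\ge1$, replacing $z_0^{2k+2}$ by $(z_0^2-t)^{k+1}$ produces a pair of points of type $A_k$. By Proposition \ref{iso} and Lemma \ref{roots}, the lattice $A_k$ embeds in $E_6$. Thus $k\le5$.
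\end{proof}

\end{document}
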